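# Scaling of finite replica symmetry breaking with κ and T in the SK model and all mixed p-spin models at and near T = 0

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the upper levels of the optimal κ-step replica symmetry breaking (RSB) solution up to constant factors, uniformly in κ and in the low temperature $T$, including $T=0$. The result holds for the Sherrington–Kirkpatrick (SK) model and for every mixed $p$-spin Ising model, in any external field. With $\nu=\kappa T^{3/5}$, the rescaled block sizes are $a_i\asymp[\kappa/(i+\nu)]^{5/3}$, and their relative spacings are $\asymp1/(i+\nu)$. Hence the spectrum of block size ratios stays discrete exactly when $\nu$ stays bounded, the non-equilibrium susceptibility is $\asymp T+\kappa^{-5/3}$, and the entropy changes sign at $T\asymp\kappa^{-5/3}$. This proves exponents that were obtained numerically for the SK model, and shows that they are universal.

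## I. Introduction

The free energy of a mean-field spin glass is the limit of Parisi's hierarchy [1] of solutions with κ steps of RSB. This has been proved for $T>0$ [2] and for $T=0$ [3]. At $T=0$ no finite κ is exact [4]. Close to the freezing transition the finite-κ solutions can be found by expansion [5], but at low temperature the limits $\kappa\to\infty$ and $T\to0$ interfere with each other.

Two lines of work bear on this problem. The first is numerical. Schmidt and Oppermann [6] solved the SK equations up to $\kappa=200$, using the block sizes divided by $T$ as variables $a_i$. At $T=0$ they found an energy error $\propto\kappa^{-4}$, a non-equilibrium susceptibility $\propto\kappa^{-5/3}$, and largest $a_i$ that do not merge into a continuum (see also [7]). They then proposed that temperature enters through $\kappa T^{3/5}$ [8]. Pankov's ansatz [9] describes the same region at $\kappa=\infty$.

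The second line is rigorous and concerns $\kappa=\infty$. Lopatto proved that the SK order parameter has interval support for $T>0$ [10,11]. At zero field, Chen proved this for $T=0$ and showed that $1-q_{EA}\asymp T^2$ [12]. These works do not treat the optimal finite-κ solutions, and we know of no published derivation of the exponents of [6,8].

Here we derive them, together with the whole crossover in $(\kappa,T)$, for all mixtures and fields. At distance $\ell^2$ from the top of the overlap interval, splitting a plateau of width Δ improves the Parisi bound by about $\Delta^5\ell^{-7}$. At the optimum all these gains are comparable. This forces $\ell^{3/5}$ to advance by about $1/\kappa$ per level, starting from $T^{3/5}$. Equalizing gains is a classical idea from optimal quantization [13]. To show that there is a gain at all, we use Lopatto's shape inequalities and covariance identity [10], which we make quantitative and carry over to a field and a general mixture.

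Section II sets up the finite RSB theory. Section III derives estimates valid at every order κ. Section IV states and proves the scaling law, and Section V discusses the limit $\kappa\to\infty$.

## II. Finite RSB near T = 0

We consider $N$ Ising spins in a field $H$, with a centered Gaussian energy of covariance $N\xi(q)$ at overlap $q$. Here $\xi(q)=\sum_{p\ge2}b_p^2q^p\not\equiv0$ has radius of convergence larger than one. The SK model is $\xi=q^2/2$. We use the time $t=\xi'(q)\in[0,L]$, where $L=\xi'(1)$, and write $q=\theta(t)$. On $[L/2,L]$ the function θ is smooth and $\theta'=1/\xi''>0$.

Throughout, $\beta=1/T\in(0,\infty]$ and $T\le T_0$ with $T_0$ small. Positive constants $c,C$, and those implied by $\asymp$, depend only on ξ and $H$.

For a step function $\gamma\ge0$ on $[0,L)$, let
$$
u_t+\tfrac12(u_{xx}+\gamma u_x^2)=0,\quad u(L,x)=T\log2\cosh\beta x,\qquad
\mathcal P(\gamma)=u(0,H)-\tfrac12\int_0^L\gamma\theta\,dt, \tag{1}
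$$
with $u(L,x)=|x|$ at $T=0$. The κ-RSB free energy is $f_\kappa=-\min\mathcal P$. The minimum is over nondecreasing right-continuous step functions $\gamma\le\beta$ that take at most κ values in $(0,\beta)$. For the SK model this is the problem solved numerically in [6].

Put $m=u_x$, so that $|m|\le1$ and $m_x>0$. Let $dX=\gamma m\,dt+dW$ with $X_0=H$. We write $p(t,x)$ for the density of $X_t$ and $\langle\cdot\rangle$ for the average over it. Define
$$\Gamma=\langle m^2\rangle,\qquad F=\Gamma-\theta,\qquad \chi=\langle m_x\rangle .$$
By Itô's formula, $m(t,X_t)$ is a martingale and
$$
\Gamma'=\langle m_x^2\rangle,\qquad \Gamma''=\langle m_{xx}^2-2\gamma m_x^3\rangle,\qquad \chi'=-\gamma\Gamma'. \tag{2}
$$
Where γ is constant, $\Gamma'''=\langle m_{xxx}^2-12\gamma m_xm_{xx}^2+6\gamma^2m_x^4\rangle$.

We use three standard facts [2,14]. The functional $\mathcal P$ is 1-Lipschitz in $L^1$, its first variation is $\frac12\int F\,\delta\gamma$, and it is convex. Convexity holds on all nonnegative step functions, monotone or not, because
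$$u(0,H)=\sup_{|\alpha|\le1}\mathbb E\Big[u\big(L,H+\textstyle\int\gamma\alpha\,dt+W_L\big)-\tfrac12\int\gamma\alpha^2dt\Big]$$
with α adapted.

Since $u\ge|x|+\frac12\int_t^L\gamma$, we have $\mathcal P(\gamma)\ge\frac12\int\gamma(1-\theta)$. Also $\mathcal P(0)\le C$. Minimizers and minimizing sequences therefore obey
$$\gamma(t)\le C(L-t)^{-2}. \tag{3}$$

For $T>0$ a minimizer exists by compactness. At $T=0$, a minimizing sequence $\gamma_k$ has a subsequence converging a.e. to an admissible, hence bounded, γ. Truncating $\gamma_k$ at $\sup\gamma+1$ changes it only on $[L-\epsilon_k,L)$, where $\epsilon_k\to0$. On that interval $u-\frac12\int_t^L\gamma_k$ lies between $|x|$ and $|x|+\sqrt{\epsilon_k}$, both before and after truncation. So $\mathcal P$ rises by at most $\sqrt{\epsilon_k}$, and γ is a minimizer.

From now on γ is any minimizer. Let $t_1$ be the left end of $\{\gamma=\beta\}$, with $t_1=L$ if this set is empty. The maximal intervals of constancy below $t_1$ are the plateaus $I_i=[t_{i+1},t_i)$. They have heights $a_1>a_2>\cdots$ and widths $\Delta_i$. We put $q_i=\theta(t_i)$. The Parisi block sizes are $Ta_i$.

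For $T>0$ we have $F(L)<0$, which forces $t_1<L$. By (3), $L-t_1\le C\sqrt T$, so we may assume $t_1\ge3L/4$. Varying positions and heights gives
$$
F(t_i)=0\ \text{ if }t_i>0,\qquad \int_{I_i}F\,dt=0\ \text{ if }a_i>0. \tag{4}
$$
At $T=0$ the condition $F(t_1)=0$ holds because $t_1=L$ and $m^2=1$ there.

We study three observables.

- The non-equilibrium susceptibility is $\chi_{ne}=\chi(t_1-)$. For $T>0$ it equals $\beta(1-q_1)$.
- The replicon eigenvalues are $\Lambda_i=1-\xi''(q_i)\Gamma'(t_i)=-\xi''(q_i)F'(t_i)$.
- The entropy is $S=\partial_T\mathcal P$ at fixed $a_i,q_i$.

With $\sigma(m)$ the entropy of a spin of mean $m$,
$$
S=\langle\sigma(m)\rangle_{t_1}-\frac{\beta^2}2\int_{q_1}^1(1-q)\xi''(q)\,dq . \tag{5}
$$
At $T=0$ this is read as $S=-\xi''(1)\chi_{ne}^2/4$, as in [6].

Finally we state the input from [10] (inequalities (S1)–(S5) and the covariance identity, described in Section 1.1 there). It holds for $T>0$ and every nondecreasing step function $0\le\gamma\le\beta$, optimal or not. A superscript 0 will refer to the diffusion started at $X_0=0$, with the same γ and $u$. On a plateau of height $a>0$, put
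$$z=-\frac{m_{xx}}{2m_x},\qquad \omega=z-am,\qquad U^0=-\partial_x\log(e^{-au}p^0).$$
These functions are odd, and for $x\ge0$
$$
\omega\ge0,\qquad\omega_x\ge0,\qquad U^0_x\ge1/t,\qquad U^0_{xx}\le0. \tag{6}
$$
By continuity (6) also holds for $a=0$. Let ρ be the probability density proportional to $m_x^2p^0$, and set
$$\Phi=2z^2-am_x,\qquad K=(\omega+U^0)^2-U^0_x+z^2+am_x,\qquad \phi=\mathbb E_\rho\Phi=\frac{(\Gamma^0)''}{2(\Gamma^0)'} .$$
Dropping a nonnegative covariance from Lopatto's identity gives
$$
\phi'\ge\phi\,\mathbb E_\rho\omega_x+\tfrac12\operatorname{Cov}_\rho(\Phi,K). \tag{7}
$$

## III. Estimates for arbitrarily high RSB orders κ

The natural length at time $t\le t_1$ is
$$\ell(t)=\sqrt{T^2+t_1-t},\qquad \ell_i=\ell(t_i),\qquad \ell_1=T .$$
We prove the bounds on $u$, $p$ and Γ for $T>0$. At $T=0$ they follow by keeping γ fixed, using the terminal condition of a small temperature $T'$, and letting $T'\downarrow0$. The constants are uniform, and for $t<L$ all derivatives and averages converge.

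### A. The heights

Girsanov's formula gives
$$e^{-\gamma(t)u(t,x)}p(t,x)=\frac{e^{-(x-H)^2/2t}}{\sqrt{2\pi t}}\;\mathbb E\exp\Big(-\int_{[0,t]}u(r,B_r)\,d\gamma(r)\Big),$$
where $B$ is the Brownian bridge from $H$ to $x$. Hence $U=-\partial_x\log(e^{-\gamma u}p)$ satisfies $|U-(x-H)/t|\le\gamma(t)$.

On plateaus, both $U$ and $U^0$ solve $U_t=\frac12U_{xx}-UU_x$. They have the same jumps at the $t_i$. Thus $D=t(U-U^0)$ is bounded and continuous, equals $-H$ for small $t$, and solves
$$D_t=\tfrac12D_{xx}-UD_x-(U^0_x-1/t)D .$$
By (6) and the maximum principle, $|D|\le|H|$. Since $\partial_x\log p=\gamma m-U$ and $xU^0\ge0$, we obtain for $t\ge L/2$
$$
\Big|\partial_x\log\frac p{p^0}\Big|\le C,\qquad |\partial_x\log p|\le2\gamma+C(1+|x|),\qquad p(t,x)\le p(t,0)e^{(\gamma+C)|x|}. \tag{8}
$$

Let $g=1-m^2$ and $a=\gamma(t)$. The inequality $\omega\ge0$ says that $m_{xx}\le ag_x$ for $x\ge0$. Integrating from infinity gives $m_x\ge ag$. From $\int\partial_x(mgp)\,dx=0$ and $mU\ge-C$ we get
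$$\langle m_xg\rangle=2\langle m^2m_x\rangle-a\langle m^2g\rangle+\langle gmU\rangle\ge a\langle m^2g\rangle-C\langle g\rangle .$$
Adding $\langle m_xg\rangle\ge a\langle g^2\rangle$ gives $2\langle m_xg\rangle\ge(a-C)\langle g\rangle$. Therefore
$$\Gamma'\ge a\langle m_xg\rangle\ge\tfrac12a(a-C)(1-\Gamma).$$

Integrate this over a plateau contained in $(L/2,t_1)$. By (4),
$$\int_{I_i}\Gamma'=q_i-q_{i+1}\le C\Delta_i,\qquad \int_{I_i}(1-\Gamma)=\int_{I_i}(1-\theta)\ge c\Delta_i(L-t_{i+1}).$$
Hence $a_i^2(t_1-t_{i+1})\le C$. For the other plateaus this follows from (3). As also $a_iT\le1$, there is a constant $A\ge1$ with
$$
a_i\le A/\ell_{i+1}\quad\text{for all }i,\qquad\text{and so}\qquad\gamma(t)\le A/\ell(t)\quad\text{for }t<t_1. \tag{9}
$$

### B. The averages

For $t<t_1$, $k\ge1$ and $0\le\lambda\le\min(2\beta,R/\ell)$, we claim
$$
1-m^2+\ell^k|\partial_x^km|\le C_{k,R}\,e^{-\lambda|x|}. \tag{10}
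$$
Indeed, $1-m(t,x)$ is the expectation of $1-\tanh\beta X_{t_1}\le2e^{-\lambda X_{t_1}}$ given $X_t=x$. By (9) the drift displaces $X$ by at most $2A\ell$, so $1-m\le C_Re^{-\lambda x}$.

The function $1-m$ solves a linear heat equation with drift $\gamma m$. On the cylinder $[t,t+\ell^2/2]\times[x-\ell,x+\ell]$ this drift is at most $C/\ell$. (If the cylinder passes $t_1$, continue with $\gamma=\beta$ and $m=\tanh\beta x$; then $\beta\le\sqrt2/\ell$.) Interior parabolic estimates, which need no time regularity of γ, now give (10).

We take $\lambda(t)=2\min(\beta,A/\ell)$, so that $\lambda\ge\max(2\gamma,2/\ell)$. For $\ell\le\ell_0$, with $\ell_0$ a small constant, the decay in (10) beats the growth in (8), and $\langle e^{-\lambda|x|}\rangle\le Cp(t,0)\ell$.

For lower bounds, note that $m_x$ is largest at $x=0$ by (6) and has integral 2. By (10), $m_x\asymp1/\ell$ on $|x|\le c\ell$, and $m_x$ falls to half of its maximum within $|x|\le C\ell$. On that range $p(t,x)\asymp p(t,0)$ by (8). Thus, for $\ell\le\ell_0$ and $1\le k\le3$,
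$$
\begin{gathered}
\chi\asymp p(t,0),\qquad\langle e^{-\lambda|x|}\rangle\le C\chi\ell,\qquad\langle m_x^k\rangle\asymp\chi\ell^{1-k},\\
\langle m_{xx}^2\rangle\asymp\chi\ell^{-3},\qquad|\Gamma^{(k)}|\le C\chi\ell^{1-2k}.
\end{gathered} \tag{11}
$$
The same estimates hold with the superscript 0. The first bound in (8) also shows that, for $|G|\le e^{-\lambda|x|}$,
$$
\langle G\rangle=\frac{p(t,0)}{p^0(t,0)}\langle G\rangle^0+O(\chi\ell^2). \tag{12}
$$

### C. A quantitative crossing inequality

We show that, on every plateau of positive height and for small ℓ,
$$
\Gamma'''\ge c\chi\ell^{-5}-C\ell^{-2}|\Gamma''|. \tag{13}
$$

By (6), both $\Phi-2\omega^2$ and $K-\omega^2$ are nondecreasing for $x\ge0$. To see this, use $z\ge\omega\ge0$, $z_x\ge\omega_x$, $m_{xx}\le0$ and $(z^2+am_x)_x=2z\omega_x$. Chebyshev's covariance inequality turns (7) into
$$\phi'\ge\phi\,\mathbb E_\rho\omega_x+\operatorname{Var}_\rho(\omega^2).$$

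Put $\Pi=-\partial_x\log\rho=4z-am+U^0=3z+\omega+U^0$. By (8), (10) and (11), $\mathbb E_\rho z^2\asymp\ell^{-2}$ and $\mathbb E_\rho\Pi^2\le C\ell^{-2}$. Integration by parts gives
$$\mathbb E_\rho[\omega\Pi]=\mathbb E_\rho\omega_x=\mathbb E_\rho[z\Pi-am_x]\ge\mathbb E_\rho z^2+\phi .$$
In particular $0\le\mathbb E_\rho\omega_x\le C\ell^{-2}$.

Suppose that $|\phi|\le c_1\ell^{-2}$ with $c_1$ small. Cauchy–Schwarz then gives $\mathbb E_\rho\omega^2\ge c\ell^{-2}$. Near the origin, however, $|\omega|\le|z|\le C|x|\ell^{-2}$, and every interval $|x|\le\epsilon\ell$ has ρ-mass at least $c\epsilon$. Hence $\operatorname{Var}_\rho(\omega^2)\ge c\ell^{-4}$.

Since $(\Gamma^0)'''\ge2(\Gamma^0)'\phi'$, this proves (13) for $\Gamma^0$ when $|\phi|\le c_1\ell^{-2}$. For larger $|\phi|$ it follows from (11) by enlarging $C$. By (12), passing from $\Gamma^0$ to Γ produces an error $O(\chi\ell^{-4})$, which is absorbed for small ℓ.

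### D. A single plateau

Call $I_i$ *inner* if $\ell_{i+1}\le\ell_*$, where $\ell_*$ is a small constant. Let $I_1,\dots,I_n$ be the inner plateaus. They lie in $[L/2,t_1]$ and satisfy both conditions in (4).

By (2) and (10), $0\le-\chi'\le Ca_i\chi/\ell$ on $I_i$. Moreover
$$\int_{I_i}\frac{dt}\ell=2(\ell_{i+1}-\ell_i)=\frac{2\Delta_i}{\ell_i+\ell_{i+1}} .$$
So by (9), χ varies by a bounded factor on every plateau. On an inner plateau, $\Gamma'\asymp\chi/\ell$ and $\int_{I_i}\Gamma'\asymp\Delta_i$. Together with the continuity of χ, this gives
$$
\chi\asymp\ell_{i+1}\ \text{ on }I_i\quad(1\le i\le n),\qquad \ell_{i+1}\asymp\ell_i\quad(2\le i\le n). \tag{14}
$$
For small $\ell_*$ the bounded derivatives of θ can now be absorbed in (11) and (13). On an inner plateau,
$$
|F''|\le C\ell_{i+1}\ell^{-3},\qquad|F'''|\le C\ell_{i+1}\ell^{-5},\qquad F'''\ge c\ell_{i+1}\ell^{-5}-C\ell^{-2}|F''|. \tag{15}
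$$

We fix $\ell_*$. Up to the time at which $\ell=\ell_*$, the drift is bounded, so $\chi\asymp p(t,0)\ge c$ at that time. This time lies in the closure of $I_{n+1}$. By (14),
$$
\ell_{n+1}\asymp1\quad\text{if }n\ge1. \tag{16}
$$

Write an inner plateau as $[t_-,t_+)$, with width Δ and $\bar\ell=\ell(t_-)$. By (4), $F$ vanishes at both ends and at an interior point. So $F'$ has a zero, and $F''$ has an interior zero ζ.

In the variable $\tau=-\log\ell^2$, the function $Y=\ell^3F''/\bar\ell$ satisfies $dY/d\tau\ge c-C|Y|$. Hence $Y$ has the sign of $t-\zeta$, and $|Y|\ge c\min(1,|\tau-\tau(\zeta)|)$. Since $|\tau-\tau(\zeta)|\ge|t-\zeta|/\bar\ell^2$,
$$
F''(t)/(t-\zeta)\ge c\,\bar\ell^{-4}. \tag{17}
$$

Put $G(s)=\int_{t_-}^sF$. Integrating by parts and using (4), we find
$$
\begin{gathered}
\int(t-t_-)(t_+-t)F''=0,\qquad
F'(t_-)=\frac{\int(t_+-t)(t-\zeta)F''}{\Delta\,(\zeta-t_-)},\\
F'(t_+)=\frac{\int(t-t_-)(t-\zeta)F''}{\Delta\,(t_+-\zeta)},\qquad
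\int G=\frac16\int(t-t_-)(t_+-t)(t-\zeta)F'' .
\end{gathered} \tag{18}
$$
All integrals are over the plateau. We use the last two identities only for $i\ge2$. By (17) and (18),
$$
F'(t_\pm)\ge c\Delta^2\bar\ell^{-4},\qquad\max G\ge c\Delta^4\bar\ell^{-4}. \tag{19}
$$

If $i\ge2$, or if $i=1$ and $\Delta_1\le T^2$, then $\ell\asymp\bar\ell$ on the plateau. In that case (15) gives
$$
|F''|\le C\bar\ell^{-4}|t-\zeta|\le C\Delta\bar\ell^{-4},\qquad|F'|\le C\Delta^2\bar\ell^{-4}. \tag{20}
$$
The first identity in (18) then exhibits ζ as the mean of $t$ under a weight comparable to $(t-t_-)(t_+-t)$. So ζ is at distance at least $c\Delta$ from both ends.

In the remaining case $\Delta_1\asymp\ell_2^2$. The bounds $|F''|\le C\Delta\bar\ell^{-4}$ and $|F'|\le C\Delta^2\bar\ell^{-4}$ then still hold at the left end $t_2$, by (11), (14) and (15).

We now match neighbouring plateaus. The function $F'$ is continuous at $t_i$, while
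$$F''(t_i-)-F''(t_i+)=2(a_{i-1}-a_i)\langle m_x^3\rangle,\qquad\langle m_x^3\rangle\asymp1/\ell_i .$$
Here $F''(t_i-)\asymp\Delta_i\ell_i^{-4}$ and $0\le-F''(t_i+)\le C\Delta_{i-1}\ell_i^{-4}$. It follows that, for $2\le i\le n$,
$$
\Delta_{i-1}\asymp\Delta_i,\qquad F'(t_i)\asymp\Delta_i^2\ell_i^{-4},\qquad a_{i-1}-a_i\asymp\Delta_i\ell_i^{-3}. \tag{21}
$$
Finally, $F''(\zeta)=0$ together with (2) and (11) gives $a_i\ge c/\ell(\zeta)$. With (9),
$$
a_i\asymp1/\ell_{i+1}\qquad(1\le i\le n). \tag{22}
$$

### E. The cost of a local change

Let δ be a step function supported in $[0,t_1)$, with $\tilde\gamma=\gamma+\delta\ge0$. Put $v=\tilde u-u$ and $w=v_x$. Itô's formula along $X$ gives
$$
\mathcal P(\tilde\gamma)-\mathcal P(\gamma)=\tfrac12\int F\delta+\int\delta\,\langle mw\rangle+\tfrac12\int\tilde\gamma\,\langle w^2\rangle . \tag{23}
$$
Subtracting the equations for $\tilde m$ and $m$ gives
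$$
(\partial_t+\mathcal A)w=-\delta\,mm_x,\qquad\mathcal A=\tfrac12\partial_x^2+\tilde\gamma\tilde m\,\partial_x+\tilde\gamma m_x. \tag{24}
$$

Suppose that $\int\delta=0$ and that δ is supported in an interval $J$ on which ℓ varies by a bounded factor. Suppose also that $|\delta|\le C/\ell$. Let $b(x)=1/\cosh\lambda x$, with $\lambda=\lambda(\sup J)$. We claim
$$
\mathcal P(\gamma+\delta)-\mathcal P(\gamma)\le\tfrac12\int F\delta+C\,|J|\,\|\delta\|_1^2\,\ell^{-3}\sup_J\langle b\rangle . \tag{25}
$$
Note that $|J|\le C\ell^2$ and $\|\delta\|_1\le C\ell$.

Put $\eta(t)=\int_t^L\delta$ and $r=w-\eta\,mm_x$. On $J$, equations (24) and (10) give
$$|(\partial_t+\mathcal A)r|=|\eta\,(\partial_t+\mathcal A)(mm_x)|\le C\|\delta\|_1\ell^{-3}b,\qquad|\mathcal Ab|\le C\ell^{-2}b .$$
Since $r=0$ at $\sup J$, the maximum principle yields
$$|r|\le C|J|\,\|\delta\|_1\ell^{-3}b,\qquad|w|\le C\|\delta\|_1\ell^{-1}b .$$
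This bounds $\int\delta\langle mr\rangle$ and $\int_J\tilde\gamma\langle w^2\rangle$ by the error term in (25). The remaining part of the middle term of (23) is
$$\int\delta\,\eta\,\langle m^2m_x\rangle=\tfrac12\int\eta^2\frac d{dt}\langle m^2m_x\rangle=\tfrac12\int\eta^2\langle m_x^3+2mm_xm_{xx}-\gamma m^2m_x^2\rangle .$$
It obeys the same bound, by (10).

It remains to treat times before $s=\inf J$. Their contribution to (23) is $v(0,H)-\langle v\rangle_s$. Take $a=A/\ell(s)$, so that $a\ge\gamma$ on $[0,s]$. Then $e^{av(t,X_t)}$ is a submartingale there, with drift $\frac12a(a-\gamma)w^2e^{av}$.

At time $s$ we have $w=r$, and $v\to\frac12\int\delta=0$ as $|x|\to\infty$. So $|v|\le C|J|\,\|\delta\|_1\ell^{-2}b$, and in particular $a|v|\le C$. Hence
$$v(0,H)\le a^{-1}\log\langle e^{av}\rangle_s\le\langle v\rangle_s+Ca\langle v^2\rangle_s .$$
The last term is again bounded by the error term, which proves (25).

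On inner plateaus with $i\ge2$, (11) and (14) give $\ell^{-3}\langle b\rangle\le C/\ell$. On the other, *outer*, plateaus, (16) gives $\ell^{-3}\langle b\rangle\le C$.

## IV. Results

**Theorem.** *Fix ξ and $H$. There are positive constants $T_0,\kappa_0,c_0$ such that the following holds for $0\le T\le T_0$, $\kappa\ge\kappa_0$ and every minimizer. There are exactly κ distinct heights in $(0,\beta)$. With $\nu=\kappa T^{3/5}$ and $1\le i\le c_0\kappa$,*
$$
a_i\asymp\Big(\frac{\kappa}{i+\nu}\Big)^{5/3},\qquad1-q_{i+1}\asymp\Big(\frac{i+\nu}{\kappa}\Big)^{10/3}, \tag{26}
$$
$$
1-\frac{a_{i+1}}{a_i}\asymp\frac{q_i-q_{i+1}}{1-q_{i+1}}\asymp\frac1{i+\nu},\qquad-\Lambda_{i+1}\asymp\frac1{(i+\nu)^2}. \tag{27}
$$
*Furthermore,*
$$
\chi_{ne}\asymp T+\kappa^{-5/3},\qquad f_{\kappa+1}-f_\kappa\asymp\kappa^{-5}, \tag{28}
$$
$$
-S\asymp\kappa^{-10/3}\ \text{ for }T\le c\kappa^{-5/3},\qquad S\asymp T^2\ \text{ for }T\ge C\kappa^{-5/3}. \tag{29}
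$$

The proof has four steps.

**1. The top plateau is short.** Given $\epsilon>0$, we show that $\ell_2\le\epsilon$ for large $\kappa_0$ and small $T_0$. In this step constants may depend on ε.

Suppose that $\ell_2>\epsilon$. Then $\gamma\le A/\epsilon$ below $t_1$, so $p\asymp1$ near $x=0$ and $p\le C$ everywhere, for $L/2\le t\le t_1$. Hence $1-q_1\le CT$ by (4), and $1-\Gamma\ge c\ell$ by (10). This gives
$$F(t)\le C(T+t_1-t)-c\sqrt{t_1-t}.$$
For a small fixed $d$ and small $T_0$, the interval $[t_1-d,t_1)$ lies in $I_1$, and the integral of $F$ over it is at most $-c$.

Raise γ by a small constant $e$ on this interval. Since $m_x\le C/\ell$ is integrable in time, (24) gives $|w|\le Ce$. By (23), $\mathcal P$ changes by at most $-ce+Ce^2$. It therefore drops by a constant independent of κ and $T$.

If the new function has $\kappa+1$ heights in $(0,\beta)$, two adjacent ones differ by at most $C/\kappa$. Making them equal costs at most $C/\kappa$. For large κ this contradicts minimality.

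Taking ε small, we conclude from (14) and (16) that $n\ge3$.

**2. Splitting and merging.** Put $\mu_i=\Delta_i^5\ell_{i+1}^{-7}$. By (14) and (21), neighbouring $\mu_i$ with $i\le n$ are comparable. By (14) and (22) there is a constant $\vartheta\in(0,\frac12]$ with $a_{j+1}\ge\vartheta a_j$ for $j<n$.

To split $I_i$, where $2\le i<n$, let $s$ maximize $G$ and set
$$\delta^+=e\Big(\mathbf 1_{[s,t_i)}-\frac{t_i-s}{\Delta_i}\mathbf 1_{I_i}\Big),\qquad e=c_2\Delta_i\ell_{i+1}^{-3}.$$
For small $c_2$, (21) and (22) show that $\gamma+\delta^+$ is monotone and that $\gamma+\delta^+/\vartheta\ge0$. We have $\int\delta^+=0$ and $\int F\delta^+=-eG(s)$. By (19) and (25),
$$
\vartheta\,[\mathcal P(\gamma+\delta^+/\vartheta)-\mathcal P(\gamma)]\le(-c\,c_2+C\,c_2^2)\mu_i\le-c'\mu_i . \tag{30}
$$
By convexity, the same bound holds for $\mathcal P(\gamma+\delta^+)-\mathcal P(\gamma)$. In particular a minimizer uses all κ heights.

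To merge two plateaus $I_j,I_{j+1}$ with $a_{j+1}\ge\vartheta a_j$, let $\delta^-$ replace both heights by their mean, weighted by the widths. Then:

- $\int\delta^-=0$, and $\int F\delta^-=0$ by (4);
- $\|\delta^-\|_1\le2(a_j-a_{j+1})\Delta_j$;
- $\gamma+\delta^-/(1-\vartheta)\ge0$.

For $2\le j<n$, (21) and (25) give
$$
(1-\vartheta)\,[\mathcal P(\gamma+\delta^-/(1-\vartheta))-\mathcal P(\gamma)]\le C\mu_j . \tag{31}
$$

If the two operations act on different plateaus, $\gamma+\delta^++\delta^-$ is admissible at order κ. By minimality and convexity,
$$
\mathcal P(\gamma)\le\vartheta\,\mathcal P(\gamma+\delta^+/\vartheta)+(1-\vartheta)\,\mathcal P(\gamma+\delta^-/(1-\vartheta)). \tag{32}
$$
Thus $\mu_i\le C\mu_j$. Since neighbours are comparable anyway, all of $\mu_1,\dots,\mu_n$ are comparable to one number μ.

**3. Counting the levels.** On $[0,1]$ we have $1-y^{3/5}\asymp1-y^2$. Hence, for $1\le i\le n$,
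$$\ell_{i+1}^{3/5}-\ell_i^{3/5}\asymp\Delta_i\ell_{i+1}^{-7/5}\asymp\mu^{1/5}.$$
Summing from $\ell_1=T$ gives
$$
\ell_{i+1}^{3/5}-T^{3/5}\asymp i\mu^{1/5}. \tag{33}
$$
By (16), and for small $T_0$, this implies $n\asymp\mu^{-1/5}$.

Let $M=\kappa-n$ be the number of positive outer heights. They are bounded by (9). Suppose that $M\ge2$, and consider the $M-1$ adjacent pairs.

- Suppose at least half of the pairs have $a_{j+1}\ge\vartheta a_j$. One of these has $a_j-a_{j+1}\le C/M$ and $\Delta_j+\Delta_{j+1}\le C/M$. By (25), merging it gives (31) with right-hand side $CM^{-5}$.
- Otherwise $a_\kappa\le C2^{-M/2}$. Setting $a_\kappa$ to zero then costs at most $C2^{-M/2}\le CM^{-5}$, by Lipschitz continuity.

Combining either operation with a split of $I_2$ gives $\mu\le CM^{-5}$. Therefore $\kappa=n+M\asymp\mu^{-1/5}$, and $n\asymp\kappa$. Equation (33) becomes
$$
\ell_{i+1}\asymp\Big(\frac{i+\nu}\kappa\Big)^{5/3},\qquad\Delta_i\asymp\kappa^{-1}\ell_{i+1}^{7/5}\asymp\frac{\ell_{i+1}^2}{i+\nu}. \tag{34}
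$$

By (14), $\chi_{ne}\asymp\ell_2\asymp T+\kappa^{-5/3}$. Since $1-q_1=T\chi_{ne}\asymp T\ell_2$,
$$1-q_{i+1}\asymp T\ell_2+(\ell_{i+1}^2-T^2)\asymp\ell_{i+1}^2 .$$
Now (26) and (27) follow from (21), (22) and (34).

A single split gives $f_{\kappa+1}-f_\kappa\ge c\kappa^{-5}$. A single merge gives $f_\kappa-f_{\kappa-1}\le C\kappa^{-5}$. This completes (28).

**4. The entropy.** At $T=0$, (29) follows from (28), so let $T>0$. We have $\sigma(\tanh y)\le C(1+|y|)e^{-2|y|}$. By (8) and (11), the first term of (5) is at most $CT\chi_{ne}$. The subtracted term is $\asymp\chi_{ne}^2$. This proves the first half of (29) and the upper bound in the second half.

For the lower bound, $\sigma(m)\ge(1-m^2)\log2$ gives
$$S\ge T\chi_{ne}\Big(\log2-\frac{\xi''(1)\chi_{ne}}{4T}\Big).$$
For large ν, (34) gives $\Delta_1\le CT^2/\nu\le T^2$. So (20) applies at $t_1$, and
$$\beta^2\langle\operatorname{sech}^4\beta x\rangle=\Gamma'(t_1)=1/\xi''(1)+O(\nu^{-2}+T^2).$$
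By (6) and $a_1\le\beta$, the ratio $p^0(t_1,x)/\cosh\beta x$ is nonincreasing in $|x|$. As in [12], Chebyshev's inequality gives
$$\frac{\langle\operatorname{sech}^2\beta x\rangle^0}{\langle\operatorname{sech}^4\beta x\rangle^0}\le\frac{\int\operatorname{sech}}{\int\operatorname{sech}^3}=2 .$$
By (12) the field changes this ratio by $O(T)$. Since $\chi_{ne}/T=\beta^2\langle\operatorname{sech}^2\beta x\rangle$, we get
$$S\ge T\chi_{ne}\big(\log2-\tfrac12-O(\nu^{-2}+T)\big)\ge cT^2$$
for large ν and small $T_0$. ∎

## V. The limit κ → ∞

Summing (28) gives $f_\infty-f_\kappa\asymp\kappa^{-4}$, uniformly for $0\le T\le T_0$. The same rate therefore holds on both sides of the crossover.

The structure of the solution, in contrast, depends on how the limit is taken. By (27), for fixed $i$ the ratio $a_{i+1}/a_i$ tends to 1 if and only if $\kappa T^{3/5}\to\infty$. If ν stays bounded, every subsequential limit $(r_i)$ of these ratios satisfies $1-r_i\asymp1/i$. This is the discrete spectrum at $a=\infty$ observed in [6,7]. In this regime the top replicon eigenvalues also stay negative and bounded away from zero, however large κ is.

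For $i\le c_0\kappa$, the absolute spacings are
$$a_i-a_{i+1}\asymp\kappa^{5/3}(i+\nu)^{-8/3}.$$
At $T=0$ they diverge precisely for $i=o(\kappa^{5/8})$, which quantifies the growing steps reported in [6]. They all tend to zero if and only if $\kappa T^{8/5}\to\infty$. This is a stronger requirement than the one for the ratios.

The largest block size, whose limit is the break point, is
$$Ta_1\asymp\min(1,T\kappa^{5/3}).$$
It tends to zero if $T\to0$ is taken first, and stays bounded below if $\kappa\to\infty$ is taken first. The two limits therefore do not commute.

Finally, by (29), the number of steps needed for a positive entropy at temperature $T$ is of order $T^{-3/5}$. This is the exponent $\nu_T=3/5$ conjectured in [8].

## VI. Conclusion

We have obtained two-sided estimates for a fixed fraction of all levels of the optimal κ-RSB solution, uniformly in κ and at low temperature. They establish the exponents $4$, $5/3$, $10/3$ and $3/5$ and the discrete spectrum at $a=\infty$. They also show that these features depend on neither the mixture nor the field. Apart from standard theory, the only inputs are (6) and (7), taken from the preprint [10].

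The estimates hold up to constant factors. We have not shown that the amplitudes or the scaling functions of [8] exist as limits, and we have not described the individual levels near $a=0$. The first question appears to require a uniqueness theorem for the infinite staircase that remains at $q=1$ when ν is fixed.
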